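# Phase Transitions at Finite $N$ in ${\cal N}=1$ Supersymmetric Gauge Theory with a General Superpotential

Claude

*Autonomous unpublished manuscript*

## Abstract

For an even quartic potential and even $N$, Fuji and Mizoguchi found that the two-cut superpotential of ${\cal N}=1$ $SU(N)$ gauge theory with an adjoint superfield joins the one-cut value smoothly and then lies below it. We extend this result to potentials of any even degree, with no symmetry, and we compare all vacua with real branch points. Suppose that the polynomial factor of the one-cut curve is positive outside the cut and at its ends. For all sufficiently large $N$, the unbroken vacuum then has the lowest superpotential exactly until a monopole condensate changes sign. Beyond that point the difference is quadratic, with an explicit coefficient, even near a multicritical point of the matrix model. We also solve the even quartic model for every $N\ge4$. For odd $N$ it has a single transition, at $\Lambda^2=|m|/(4-2\cos\frac\pi N)$, to $SU(\frac{N+1}2)\times SU(\frac{N-1}2)\times U(1)$.

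## 1 Introduction

The vacua of an ${\cal N}=1$ gauge theory with an adjoint superfield can be found from a planar matrix model, or from the degenerations of the Seiberg–Witten curve [1–4]. Each factor of the unbroken gauge group corresponds to a cut, and branches with different numbers of cuts meet where a monopole condensate vanishes.

Fuji and Mizoguchi [5] studied this for gauge group $SU(N)$ and

$$W(\Phi)=\frac m2\Phi^2+\frac14\Phi^4,\qquad m<0. \tag{1}$$

Using the symmetric matrix model solutions [6], they compared the unbroken vacuum with the $SU(N/2)\times SU(N/2)\times U(1)$ vacuum. The two values of the low-energy superpotential $W_{\rm low}$ join smoothly at $\Lambda^2=|m|/2$, and the broken one is lower below that scale. Their argument needs an even potential and an even $N$, and it does not consider other breaking patterns.

In this paper $W$ is any real polynomial of degree $2d\ge4$ with positive leading coefficient, and $\Lambda>0$. We call a vacuum *real* if all the branch points of its Seiberg–Witten curve are real, as in [5]. We call it *lowest* if it minimizes $W_{\rm low}$ among all real vacua. We set $\Lambda=1$, and restore it by replacing $W(x)$ with $W(\Lambda x)$. Define

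$$M_0(x)=\text{polynomial part of }\frac{W'(x)}{\sqrt{x^2-4}},\qquad x_k=2\cos\frac{\pi k}N\quad(1\le k\le N-1). \tag{2}$$

The one-cut matrix model curve is $y=M_0(x)\sqrt{x^2-4}$. Up to fixed nonzero factors, the values of $M_0$ at the nodes $x_k$ are the monopole condensates of the unbroken vacuum [7]. We will prove the following.

**(A) Location of the transition.** *Let ${\cal K}$ be a compact set of potentials of degree $2d$ with $M_0>0$ on $|x|\ge2$. There is an $N_0$ such that, for all $N\ge N_0$ and $W\in{\cal K}$, the unbroken vacuum is lowest if and only if*

$$M_0(x_k)\ge0\qquad(k=1,\dots,N-1). \tag{3}$$

*It is then the only lowest vacuum.*

**(B) Behavior near the transition.** *Let $W_*$ be a potential whose polynomial $M_0=M_*$ is nonnegative on $\mathbb R$. Suppose its real zeros $\xi_a$, of any number and multiplicity, lie in $(-2,2)$. Let $\mu_a$ be the least value of $M_0(x_k)$ over the nodes in a small fixed neighborhood of $\xi_a$. As $W\to W_*$ and $N\to\infty$, at any relative rate,*

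$$W_{\rm low}^{\rm lowest}-W_{\rm low}^{\rm unbroken}=(1+o(1))\,N\min_{t_a\ge0}\Big(\sum_a\mu_at_a+\frac12\sum_{a,b}K_{ab}t_at_b\Big), \tag{4}$$

$$K_{ab}=\frac{\delta_{ab}}2M_*''(\xi_a)+\frac{M_*(2)}{2(2-\xi_a)(2-\xi_b)}+\frac{M_*(-2)}{2(2+\xi_a)(2+\xi_b)}. \tag{5}$$

**(C) Every $N\ge4$.** *The conclusion of (A) holds for all $N\ge4$ if $W$ is quartic with $M_0\ge0$ on $|x|\ge2$. It also holds for all $N\geq4$ if $W$ is even and its couplings beyond the mass term are nonnegative. The lowest vacuum of the model (1) undergoes exactly one transition, at*

$$\Lambda_c^2=\frac{|m|}2\quad(N\text{ even}),\qquad \Lambda_c^2=\frac{|m|}{4-2\cos(\pi/N)}\quad(N\text{ odd}). \tag{6}$$

*For every $\Lambda<\Lambda_c$ it has gauge group $SU(\lceil N/2\rceil)\times SU(\lfloor N/2\rfloor)\times U(1)$, and it is unique up to $\Phi\to-\Phi$.*

We will also show that a lowest vacuum has at most $d$ cuts when $N\ge2d$, and we will give a local version of (B) for transitions between two broken phases. Examples will show that (A) fails if either the positivity assumption or the restriction to large $N$ is dropped.

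Let us explain how this relates to earlier work. Ferrari [8] and Cachazo, Seiberg and Witten [4] described how the branches intersect. Shih [9] located the intersections of the cubic $U(N)$ model for every breaking pattern, and expected similar behavior in higher degree. Janik [10] solved the two-cut factorization problem, and Álvarez, Martínez Alonso and Medina [11] studied the prepotential at the splitting of a cut. These works describe branches and their junctions. What is new here, to our knowledge, is the global comparison of the real vacua at finite $N$, together with (4) and the solution for odd $N$. Positivity of the eigenvalue density does not decide this comparison, because (3) allows the density to be negative between two nodes.

The vacua are also equilibria of the periodic Toda chain [12]. Krichever and Dzyaloshinskii studied the finite-gap extremals of a related functional, and their stability, in the Peierls model [13]. We credit the other tools where we use them.

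As in [5], the ordering concerns values of the superpotential. All these vacua are supersymmetric and have zero energy.

## 2 Sum rules from the one-cut and two-cut solutions

Let $E\subset\mathbb R$ be a finite union of intervals with logarithmic capacity one, and let $\omega$ be its equilibrium measure. We write $\langle\cdot\rangle_E$, or simply $\langle\cdot\rangle$, for the average over $z$ with respect to $\omega$, and we assume $\langle z\rangle=0$. The Green function $g_E(x)=\langle\log|x-z|\rangle$ vanishes on $E$ and is positive elsewhere. A subscript $0$ refers to $E=[-2,2]$. Square brackets denote divided differences, so that $F[z,x]=(F(z)-F(x))/(z-x)$.

Let $E'$ be another such set. Suppose a signed measure $\rho$ on $E'$ solves the saddle point equation for a potential $V$, in the sense that

$$U(x)=V(x)-2\int\log|x-x'|\,d\rho(x')-\ell$$

vanishes on $E'$ for some constant $\ell$. Averaging over $E'$ gives $\ell=\langle V\rangle_{E'}$. Averaging over $E$ then gives

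$$\langle V\rangle_E-\langle V\rangle_{E'}=\langle U\rangle_E+2\int g_E\,d\rho. \tag{7}$$

This is the identity behind the variational principle of Mhaskar and Saff [14]. Its one-cut form is a relative of the sum rules for Jacobi matrices [15].

### 2.1 The one-cut solution

Since $\langle(x-z)^{-1}\rangle_0=(x^2-4)^{-1/2}$, we have $M_0(x)=\langle W'[z,x]\rangle_0$. At infinity,

$$y=M_0\sqrt{x^2-4}=W'-\sigma+O(1/x),$$

where the constant $\sigma$ is the Lagrange multiplier for tracelessness. So $d\rho=\frac1{2\pi}M_0\sqrt{4-x^2}\,dx$ solves the saddle point equation for $V=W-\sigma x$, and $U'=y$ outside the cut. The term $\sigma x$ has zero average. Thus (7) becomes

$$\langle W\rangle-\langle W\rangle_0=\int M_0\,d\nu, \tag{8}$$

$$\frac{d\nu}{dx}=\begin{cases}\frac1\pi g_E(x)\sqrt{4-x^2},&|x|\le2,\\[2pt] \sqrt{x^2-4}\;\omega((x,\infty)),&x>2,\\[2pt] \sqrt{x^2-4}\;\omega((-\infty,x)),&x<-2.\end{cases} \tag{9}$$

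This holds for every polynomial $W$, and the positive measure $\nu$ does not depend on $W$. Taking $W=x^2/2$ shows that its total mass is

$$t=\tfrac12\big(\langle z^2\rangle-2\big). \tag{10}$$

Since $M_0$ is an average of values of $W''$, polynomial approximation gives

$$|\langle F\rangle-\langle F\rangle_0|\le t\,\sup|F''|\qquad(F\in C^2). \tag{11}$$

Hence $t\to0$ implies $\omega\to\omega_0$ weakly. For convex $W$, (8) recovers a moment inequality of Baernstein, Laugesen and Pritsker [16].

### 2.2 The two-cut solution

Let $E'=\{f\le0\}$ consist of two intervals, where $f$ is a monic quartic. Choose $x_0$ in the gap so that $y=(x-x_0)\sqrt f$ has zero integral over the gap, and let $V'$ be the polynomial part of $y$.

Then $d\rho=\frac1{2\pi}|y|\,dx$ is a positive solution on $E'$. Off $E'$ we have $U'=y$, and the signs of $y$ show that $U>0$ there. Both terms in (7) are therefore nonnegative, and they both vanish only if $E=E'$.

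So every two-interval set $E'$ has a potential $V=\frac14x^4+\frac b3x^3+\cdots$ such that

$$\langle V\rangle_E>\langle V\rangle_{E'}\qquad\text{for all }E\ne E'. \tag{12}$$

## 3 Real vacua of the gauge theory

The Seiberg–Witten curve is $Y^2=P(x)^2-4$, where $P$ is monic of degree $N$ with no $x^{N-1}$ term. Our only physical input is the standard description of the vacua [1, 3, 4]. The chiral operators are given by

$$T(x)\equiv\frac1N\Big\langle{\rm Tr}\frac1{x-\Phi}\Big\rangle=\frac{P'(x)}{N\sqrt{P(x)^2-4}}. \tag{13}$$

The $n$-cut vacua are the stationary points of $\langle{\rm Tr}\,W(\Phi)\rangle$ on the locus where $P^2-4$ has $N-n$ double roots, and $W_{\rm low}$ is the stationary value.

All the roots of $P^2-4$ are real exactly when $P$ is real and has critical points $\gamma_1>\dots>\gamma_{N-1}$ with

$$c_j\equiv(-1)^jP(\gamma_j)\ge2.$$

Call this set of polynomials ${\cal M}_N$. Davis [17] proved that every alternately increasing and decreasing sequence is the sequence of critical values of a real polynomial with real critical points, unique up to an increasing affine change of variable. So the $c_j$ identify ${\cal M}_N$ with $[2,\infty)^{N-1}$.

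We say that gap $j$ is *open* if $c_j>2$ and *closed* otherwise. The cuts are the components of $E=P^{-1}([-2,2])$, and the open gaps separate them. The set $E$ has capacity one, and

$$\langle F\rangle=\frac1{\pi N}\int_0^\pi d\theta\sum_{P(z)=2\cos\theta}F(z),\qquad T(x)=\Big\langle\frac1{x-z}\Big\rangle=\frac{\prod_{i\ {\rm open}}(x-\gamma_i)}{\prod_e(x-e)^{1/2}}. \tag{14}$$

Here $e$ runs over the ends of the cuts. The mass of $\omega$ to the right of $\gamma_j$ is $j/N$.

The unbroken vacuum is the corner $P_0(2\cos\theta)=2\cos N\theta$, where all the gaps are closed and $\gamma_j=x_j$. A vacuum with only gap $k$ open has gauge group $SU(k)\times SU(N-k)\times U(1)$.

Put $w=\langle W\rangle$, so that $W_{\rm low}=Nw$. The real vacua are the stationary points of $w$ on the faces of ${\cal M}_N$. A bound on $w$ bounds $\langle z^2\rangle$, and hence the roots of $P$, so $w$ attains its minimum. A minimizer is stationary on its own face. *The lowest vacua are therefore exactly the minimizers of $w$ on ${\cal M}_N$.*

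### 3.1 Opening a gap

Define vector fields $X_j$ by

$$X_jP=-\frac{P'(x)}{x-\gamma_j}.$$

They satisfy $X_jc_l=\delta_{jl}|P''(\gamma_j)|$, so $X_j$ opens gap $j$ and fixes the other critical values. These are the Loewner-type flows known from dispersionless integrable systems [18].

A simple root of $P(z)={\rm const}$ moves with velocity $X_jz=1/(z-\gamma_j)$. These velocities sum to zero, since $P'(\gamma_j)=0$. So (14) gives $X_j\langle F\rangle=\langle F'[z,\gamma_j]\rangle$. In particular,

$$X_jt=1,\qquad X_jw=M(\gamma_j),\qquad M(x)\equiv\langle W'[z,x]\rangle. \tag{15}$$

The polynomial $M$ has degree $2d-2$ and equals $M_0$ at $P_0$. The vacuum equations are $M(\gamma_j)=0$ for the open gaps. They say that the matrix model curve $y=M/T$ has no poles. At a minimum of $w$ we also have $M(\gamma_j)\ge0$ for the closed gaps.

If (3) fails, then $X_kw<0$ at $P_0$ for some $k$. This proves the "only if" parts of (A) and (C).

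Differentiating $P'(\gamma_l)=0$ gives

$$X_j\gamma_l=\frac1{\gamma_l-\gamma_j}\quad(l\ne j),\qquad v_j\equiv X_j\gamma_j=\frac{P'''(\gamma_j)}{2P''(\gamma_j)}=\sum_{l\ne j}\frac1{\gamma_j-\gamma_l}. \tag{16}$$

The drift $v_j$ can also be written as

$$v_j=\frac12\sum_e\frac1{e-\gamma_j}+\sum_{i\ne j,\ i\ {\rm open}}\frac1{\gamma_j-\gamma_i}\quad(j\text{ open}),\qquad v_j=\frac32\,\frac{T'}T(\gamma_j)\quad(j\text{ closed}). \tag{17}$$

The first formula holds because $P^2-4=\prod_e(x-e)\prod_{l\ {\rm closed}}(x-\gamma_l)^2$ has zero logarithmic derivative at $\gamma_j$. The second comes from expanding $P'^2=N^2T^2(P^2-4)$ to third order at $\gamma_j$. At $P_0$ it gives $v_j=3x_j/(2(4-x_j^2))$.

For fixed $x'$ we have $X_jM(x')=A(\gamma_j,x')$, where

$$A(x,x')=\big\langle W'[z,x,x,x']+W'[z,z,x,x']\big\rangle. \tag{18}$$

This polynomial has total degree at most $2d-4$.

We can express $A$ through $M$. For a polynomial $F$, the polynomial part of $F(u)T(u)$ is $M_F(u)=\langle F[z,u]\rangle$. The average $\langle F'\rangle$ is the coefficient of $1/u$ in $F'T$, hence in $-FT'$, hence in $-M_FT'/T$. Taking $F(z)=W'[z,x,x']$, we find

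$$A(x,x')=M[x,x,x']+\frac12\sum_eM[e,x,x']-\sum_{i\ {\rm open}}M[\gamma_i,x,x']. \tag{19}$$

### 3.2 The number of cuts

Let $P$ be a vacuum, and let $I$ be a set of $r\ge2$ of its open gaps. Put

$$\varphi(x)=\prod_{i\in I}(x-\gamma_i),\qquad \alpha_i=\frac1{\varphi'(\gamma_i)},\qquad M=\varphi R,$$

where $R$ is a polynomial. We differentiate $w$ twice along $Z=\sum_{i\in I}\alpha_iX_i$, holding the numbers $\alpha_i$ fixed:

$$Z^2w=\sum_{i,j\in I}\alpha_i\alpha_jA(\gamma_i,\gamma_j)+\sum_{j\in I}R(\gamma_j)\,Z\gamma_j.$$

Comparing the constant terms of $1/\varphi=\sum_i\alpha_i/(x-\gamma_i)$ at $x=\gamma_j$ gives

$$\sum_{i\in I\setminus j}\frac{\alpha_i+\alpha_j}{\gamma_j-\gamma_i}=0.$$

So (16) reduces to $Z\gamma_j=\alpha_j\sum_{l\notin I}(\gamma_j-\gamma_l)^{-1}$, and

$$Z^2w=\sum_{i,j\in I}\alpha_i\alpha_jA(\gamma_i,\gamma_j)+\sum_{l\notin I}R[\gamma_I,\gamma_l]-\sum_{l\notin I}\frac{M(\gamma_l)}{\varphi(\gamma_l)^2}. \tag{20}$$

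Here $R[\gamma_I,\gamma_l]$ is the divided difference of order $r$ at $\gamma_l$ and the $\gamma_i$ with $i\in I$. The first sum is a divided difference of $A$ of order $r-1$ in each variable.

At a local minimum, $Z^2w\ge0$ and every $M(\gamma_l)\ge0$. Take $r=d$ and $N\ge2d$. The first two sums vanish because the degrees of $A$ and $R$ are too low. The last sum is positive, since $M$ cannot vanish at $N-1>2d-2$ points. This is a contradiction.

Hence *for $N\ge2d$, every local minimum of $w$ has at most $d$ cuts.* This is a counterpart, at $\Lambda\neq0$, of the half-degree principle for symmetric polynomials [19].

### 3.3 The shape of a gap

Write an open gap as $(\gamma-p,\gamma+q)$, where $\gamma$ is its critical point, and put $D=1/q-1/p$. On the gap,

$$T(\gamma+u)=\pm\frac{u\,h(u)}{\sqrt{(u+p)(q-u)}},$$

where $h>0$ collects the other factors in (14). The Green function has derivative $T$ there and vanishes at both ends. Together with (17), this gives

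$$\int_{-p}^q\frac{u\,h(u)\,du}{\sqrt{(u+p)(q-u)}}=0,\qquad v=\frac D2+\frac{h'}h(0). \tag{21}$$

The integral also vanishes if $h$ is replaced by $(1-Du/2)^{-2}$. Indeed, the substitution $u'=u/(1-Du/2)$ maps the gap onto a symmetric interval $(-L,L)$, and turns the integrand into a multiple of $u'du'/\sqrt{L^2-u'^2}$.

It follows that $h(u)(1-Du/2)^2$ cannot be strictly monotone on the gap. So there is a point $u\in(-p,q)$ at which

$$\frac{h'}h(u)=\frac D{1-Du/2},\qquad 1-Du/2>0. \tag{22}$$

In particular, if the length of the gap tends to zero while $h'/h$ stays bounded on it, then $D$ and $v$ stay bounded.

## 4 Phase transition in the quartic model

Let $W=\frac14x^4+\frac b3x^3+\frac m2x^2$ and $N\ge4$. By section 3.2, a lowest vacuum has at most one open gap. It therefore lies on one of the $N-1$ curves traced by the flows $X_k$ starting from $P_0$. Each curve is parametrized by $t\in[0,\infty)$.

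Write $\gamma(t)$ for the critical point $\gamma_k$ on the $k$-th curve. Here $M_0=x^2+bx+m+2$ and $M=M_0+2t$, so

$$w-w_0=\int_0^t\big(M_0(\gamma(s))+2s\big)\,ds. \tag{23}$$

Let the outer ends of the two cuts be $\gamma-p'$ and $\gamma+q'$, and put $D'=1/q'-1/p'$. Then $h=((u+p')(q'-u))^{-1/2}$ and $\dot\gamma=(D+D')/2$. Put also $c=(q-p)/2$ and $c'=(q'-p')/2$. The condition $\langle z\rangle=0$ reads $\gamma=\frac12\sum e$, that is, $\gamma=-(c+c')$.

By (21), the mean of $u-c$ with weight $h(u)/\sqrt{(u+p)(q-u)}$ equals $-c$. The function $h$ increases with $|u-c'|$. Pairing points symmetric about $c$ shows that this mean has the sign of $c-c'$. So either $c=c'=0$, or $c$ lies strictly between $0$ and $c'$.

Consequently $\gamma$, $D$ and $D'$ have the same sign. Thus $|\gamma(t)|$ increases if $x_k\ne0$. If $x_k=0$, then $\gamma\equiv0$ by symmetry.

Suppose $\gamma>0$. Since $h'/h<1/(2(q'-u))$, equation (22) gives $D(2q'-\frac32u)<1$, and so $D<2/q'$. Also $D'<1/q'$. The outer end $\gamma+q'$ starts at $2$ and moves to the right. Hence

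$$0<\dot\gamma<\frac3{2(2-\gamma)}\qquad(0<\gamma<2). \tag{24}$$

### 4.1 The unbroken phase

Assume (3), and assume that $M_0\ge0$ on $|x|\ge2$. Then $M_0$ can be negative only on an interval $(a_-,a_+)\subset[-2,2]$ that contains no node.

By reflection it is enough to consider curves with $x_k\ge0$. The point $\gamma(s)$ can enter $(a_-,a_+)$ only if $0<x_k\le a_-$. While it is there, (24) gives

$$s\ge\tfrac23(\gamma-a_-)(2-\gamma)\ge\tfrac23(\gamma-a_-)(a_+-\gamma)=-\tfrac23M_0(\gamma).$$

So the integrand in (23) is always at least $s/2$, and $w-w_0\ge t^2/4$ on every curve. The unbroken vacuum is the only lowest one.

Now let $W$ be even, of any degree, with nonnegative couplings beyond the mass term. Then $M_0$ is a convex increasing function of $x^2$. Put $x_*=\min_k|x_k|$. If (3) holds, there is a $\kappa\ge0$ with

$$M_0(x)\ge\kappa(x^2-x_*^2)\qquad\text{for all real }x.$$

By the quartic result and (8), $\int(x^2-x_*^2)\,d\nu>0$ for every $P\ne P_0$. If $\kappa>0$, it follows that $w>w_0$. If $\kappa=0$, the same holds because $M_0>0$ almost everywhere. This proves the first two statements of (C).

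### 4.2 The broken phase

Take $b=0$. On the $k$-th curve define $\Gamma_k(t)=\int_0^t\gamma\,ds$ and $B_k(t)=\int_0^t\gamma^2ds$. By (15),

$$\tfrac13\langle z^3\rangle=\Gamma_k,\qquad \tfrac14\langle z^4\rangle=\tfrac32+2t+t^2+B_k,\qquad w-w_0=B_k+(m+2)t+t^2. \tag{25}$$

We first find the smallest $B_k$ at fixed $t>0$. The $N-1$ sets $E$ are distinct and have the same first and second moments. So (12) provides numbers $b_l$ with

$$B_k+b_l\Gamma_k>B_l+b_l\Gamma_l\qquad(k\ne l). \tag{26}$$

Adding this to the inequality with $k$ and $l$ exchanged shows that $\Gamma_k\ne\Gamma_l$. For small $t$ we have $\Gamma_k=x_kt+O(t^2)$. By continuity, $\Gamma_1>\dots>\Gamma_{N-1}$ for all $t>0$.

Reflection gives $\Gamma_{N-k}=-\Gamma_k$ and $B_{N-k}=B_k$. If $k<l\le N/2$, then $\Gamma_l$ is a convex combination of $\Gamma_k$ and $\Gamma_{N-k}$. The same combination of the inequalities (26) gives $B_k>B_l$. A broken lowest vacuum must therefore have $k=\lfloor N/2\rfloor$ or $\lceil N/2\rceil$.

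On these curves,

$$\frac{dw}{dt}=\gamma(t)^2+2t+m+2.$$

This derivative increases strictly from $x_*^2+m+2$ to infinity. So $w$ has a unique minimum on the curve, and it lies at $t>0$ exactly when $x_*^2+m+2<0$. Since $x_*=0$ for even $N$ and $x_*=2\sin\frac\pi{2N}$ for odd $N$, we obtain (6). This completes the proof of (C).

For even $N$ we have $B_{N/2}=0$, and the difference of the superpotentials is $-N(m+2\Lambda^2)^2/4$, in agreement with [5].

For odd $N$, the second derivative of $w$ at $t=0$ is $2+3x_*^2/(4-x_*^2)$. Just below the critical scale we get

$$W_{\rm low}^{\rm lowest}-W_{\rm low}^{\rm unbroken}=-N\,\frac{\big(m+(4-2\cos\frac\pi N)\Lambda^2\big)^2}{4+6\tan^2\frac\pi{2N}}+O\big((\Lambda_c-\Lambda)^3\big). \tag{27}$$

In the window $\Lambda_c^2<\Lambda^2<|m|/2$ the unbroken vacuum is still lowest, although its matrix model density is negative near the origin. As $\Lambda\to0$, the breaking pattern agrees with Li's classical result for an adjoint Higgs potential [20].

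## 5 Phase transition for a general superpotential

Consider a sequence with $N\to\infty$ and $W\to W_*$, where $M_*\ge0$ on $\mathbb R$ and $M_*>0$ on $|x|\ge2$. Let $P$ be a lowest vacuum for each term. In this section $c$ and $C$ denote positive constants independent of the term.

### 5.1 The lowest vacuum is close to the unbroken one

Along the sequence, $M_0\ge M_*-\epsilon$ on $[-2,2]$ with $\epsilon\to0$, and $M_0\ge c(1+x^{2d-2})$ outside. Since $w\le w_0$, the sum rule (8) gives

$$\int_{-2}^2M_*\,d\nu+c\int_{|x|>2}(1+x^{2d-2})\,d\nu\le\epsilon\,\nu([-2,2]). \tag{28}$$

By Jensen's inequality, $g_E\le\log(2+\sqrt{2+2t})$ on $[-2,2]$. With (28), this implies $t\le C\log(3+t)$. So $t$ is bounded, and so is the density of $\nu$ on $[-2,2]$.

The right side of (28) therefore tends to zero. As $M_*$ has only finitely many zeros, we conclude that $\int(1+x^{2d-2})\,d\nu\to0$. Thus $t\to0$. By (8), the moments of $\omega$ up to order $2d$ converge, so $M\to M_*$.

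The critical points of the open gaps are zeros of $M$. There are at most $2d-2$ of them, and each lies within $o(1)$ of some zero $\xi_a$ of $M_*$. We say that such a gap *belongs to* $\xi_a$. If $M_*$ has no real zeros, then $P=P_0$ for large $N$.

Join $P_0$ to $P$ by opening these gaps one after another along their flows $X_j$. Parametrize the path by $s\in[0,t]$, the current value of (10). Let $\gamma(s)$ be the critical point of the gap being opened, and let $t_a$ be the total time spent on gaps belonging to $\xi_a$.

By (11), $\omega\to\omega_0$ uniformly along the path. The mass to the right of gap $j$ is always $j/N$. So a gap belonging to $\xi_a$ stays within $o(1)$ of $\xi_a$ along the whole path.

The two outer ends of $E$ move outward from $\pm2$ with speed $1/|e-\gamma(s)|\le C$. The supports are therefore bounded, and all the moments converge uniformly along the path.

From (15) and (18),

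$$w-w_0=\int_0^tM_0(\gamma(s))\,ds+\int_0^tds\int_0^sds'\,A(\gamma(s'),\gamma(s)),$$

where $A$ is computed at time $s'$. In the limit, (19) and $M_*(\xi_a)=M_*'(\xi_a)=0$ give $A(\xi_a,\xi_b)=K_{ab}$. Hence

$$w-w_0=\int_0^tM_0(\gamma(s))\,ds+\frac12\sum_{a,b}K_{ab}t_at_b+o(t^2). \tag{29}$$

Every entry of $K$ is positive. It remains to control the first term, since $\gamma(s)$ may drift away from the nodes into a region where $M_0$ is smaller.

### 5.2 The drift of the gaps

Let $\delta(s)$ be the distance from $\gamma(s)$ to the nearest node. Consecutive nodes are at most $2\pi/N$ apart. For a gap belonging to $\xi_a$, linear interpolation between the two nodes around $\gamma(s)$ gives

$$M_0(\gamma(s))\ge\mu_a-\frac\pi N\big(M_*''(\xi_a)+o(1)\big)\,\delta(s). \tag{30}$$

We show that the last term is $o(t)$. There are two cases.

*A double zero, $M_*''(\xi_a)>0$.* Suppose two open gaps of $P$ belong to $\xi_a$, and apply (20) to them. The first two sums are $O(1)$ and $O(N)$, because all the coefficients and all the $\gamma_l$ are bounded. Every term of the last sum is nonnegative, and the $\gamma_l$ are asymptotically distributed according to $\omega_0$. So for every $\eta>0$,

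$$\limsup\frac1NZ^2w\le C-\int_{|x-\xi_a|>\eta}\frac{M_*(x)}{(x-\xi_a)^4}\,d\omega_0(x),$$

with $C$ independent of $\eta$. The integral diverges as $\eta\to0$, which contradicts $Z^2w\ge0$.

Thus, for large $N$, at most one gap belongs to $\xi_a$. It stays at a distance at least $c$ from the other open gaps and from the outer ends. Its critical point moves with bounded speed, by (16) while other gaps are opened and by section 3.3 while it is opened itself. So $\delta(s)\le Ct$, and the last term in (30) is $O(t/N)$.

*A higher zero, $M_*''(\xi_a)=0$.* It is enough to prove that $\delta(s)\le CNt$. Fix a small constant $c_0$. If $N^2t\ge c_0$, the bound follows from $\delta\le\pi/N$.

If $N^2t<c_0$, put $\Delta(s)=\max_l|\gamma_l-x_l|$. For each gap $j$ that is opened, $x_j$ stays away from $\pm2$. Hence $|x_j-x_l|\ge c|j-l|/N$ for all $l$. As long as $\Delta\le c/(4N)$, equation (16) gives

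$$|X_j\gamma_l|\le\frac{2N}c\quad(l\ne j),\qquad |v_j|\le\frac{3|x_j|}{2(4-x_j^2)}+\sum_{l\ne j}\frac{4N^2\Delta}{c^2(j-l)^2}.$$

Both bounds are at most $C_1N$, so $\Delta(s)\le C_1Ns$. If we choose $c_0<c/(4C_1)$, then $\Delta$ never reaches $c/(4N)$. The estimate therefore holds along the whole path, and $\delta\le\Delta\le C_1Nt$.

### 5.3 The superpotential near the transition

We combine (29) and (30), and absorb the error $o(t^2)$ into the positive quadratic term:

$$w-w_0\ge\sum_a\mu_at_a+\frac{1-o(1)}2\sum_{a,b}K_{ab}t_at_b. \tag{31}$$

If all $\mu_a\ge0$, then $w\le w_0$ forces $t=0$ for large $N$, so that $P=P_0$.

Suppose now that (A) were false. There would be a sequence with $N\to\infty$ and $W\in{\cal K}$ satisfying (3), with lowest vacua $P\ne P_0$. A subsequence of the $W$ converges to some $W_*\in{\cal K}$. The nodes become dense in $[-2,2]$, so $M_*\ge0$. This contradicts the previous paragraph and proves (A).

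Rescaling the $t_a$ in (31) gives the lower bound in (4). For the upper bound, let $(t_a)$ attain the minimum in (4). These times tend to zero with the $\mu_a$, and the minimum equals $-\frac12\sum K_{ab}t_at_b\le-ct^2$.

For each $a$, open for a time $t_a$ the one gap whose node attains $\mu_a$. This node tends to $\xi_a$, so (29) applies to the resulting path. The gaps are well separated, so their critical points move by $O(t)$. They move in a region where $M_0'=o(1)$. Hence $M_0(\gamma(s))=\mu_a+o(t)$, and (29) gives the upper bound. This proves (B).

For a single zero, with $\mu=\min_kM_0(x_k)<0$, the result is

$$W_{\rm low}^{\rm lowest}-W_{\rm low}^{\rm unbroken}=-(1+o(1))\,\frac{N\mu^2}{2K}. \tag{32}$$

The two values thus join with a common tangent, and the broken one is lower. If the zero is double, section 5.2 shows that the lowest vacuum has exactly two cuts. For $M_*=x^2$ we get $K=2$ and recover [5].

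At a multicritical point the first term in (5) vanishes, but the two end-point terms remain positive. So the exponent in (32) is two for a zero of any order.

### 5.4 Transitions between broken phases

The same formulas give a local result for any breaking pattern. Let $P$ be a real $n$-cut vacuum with open gaps $I$, and suppose $M(\gamma_j)=0$ for some closed gap $j$. The Hessian of $w$ in the directions $I\cup\{j\}$ is

$$H_{il}=X_iX_lw=A(\gamma_i,\gamma_l)+M'(\gamma_l)X_i\gamma_l.$$

Substituting (16), (17) and (19), we find

$$H_{il}=\frac12\sum_e\frac{M(e)}{(e-\gamma_i)(e-\gamma_l)}+\begin{cases}0,&i,l\in I,\\[2pt] M'(\gamma_j)/(\gamma_j-\gamma_i),&i\in I,\ l=j,\\[2pt] \frac12\big(M''+M'T'/T\big)(\gamma_j),&i=l=j.\end{cases} \tag{33}$$

Suppose $H$ is positive definite. Then $w$ is strictly convex in the corresponding coordinates $c_i$ near $P$, and it remains so after a small change of $W$. Its minimum on $c_j=2$ continues the $n$-cut vacuum. Let $\mu$ be the value of $M(\gamma_j)$ there.

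For $\mu<0$ the minimum on $c_j\ge2$ has $c_j>2$, and it is an $(n+1)$-cut vacuum. As the change of $W$ tends to zero, Taylor expansion gives

$$W_{\rm low}^{(n+1)}-W_{\rm low}^{(n)}=-(1+o(1))\,\frac N2\,(H^{-1})_{jj}\,\mu^2<0. \tag{34}$$

The matrix $H$ is positive definite at large $N$ under the following conditions. Take a sequence of such points with bounded couplings, along which the $2n$ end points and $\gamma_j$ tend to distinct limits. Assume that $M(e)\ge c>0$ at every end point, and that $M(\gamma_{j\pm1})\ge0$.

The limiting density of $\omega$ is positive at $\gamma_j$, so $\gamma_{j\pm1}-\gamma_j\to0$. It follows that $M'(\gamma_j)\to0$ and $\liminf M''(\gamma_j)\ge0$. The first term of (33) is positive definite in the limit, because a nonzero function $\sum_i\tau_i/(x-\gamma_i)$ with at most $n$ poles cannot vanish at $2n$ points. So $H>0$ for large $N$, and (34) holds.

### 5.5 Why the assumptions are needed

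Every polynomial $M_0$ comes from some $W$, so we can specify examples by $M_0$.

First take $M_0=(x-x_1)(x-a)$ with $a>x_1$, which satisfies (3). At $P_0$,

$$X_1w=0,\qquad X_1^2w=2-\frac{3x_1(a-x_1)}{2(4-x_1^2)}.$$

The second derivative is negative for large $a$, so $w<w_0$ at some point of ${\cal M}_N$. This remains true after adding a small positive constant to $M_0$. The unbroken vacuum is then a strict local minimum but is not lowest. Here $M_0$ is negative outside the cut, and the example exists for every $N\ge4$. So the positivity assumption in (A) cannot be omitted.

Next fix $N$ and take $M_0=(x^2-4)P_0'(x)^2$. At $P_0$ we have $X_kw=0$, and (33) gives $X_k^2w=\frac12M_0''(x_k)<0$. After adding a small positive constant, $M_0$ is positive at the nodes and on $|x|\ge2$, yet the unbroken vacuum is not lowest. So no single $N_0$ works for potentials of all degrees.

## 6 Conclusions

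We have compared all the real vacua of the $SU(N)$ theory, using the critical values of the Seiberg–Witten polynomial as coordinates. The smooth joining and the ordering found in [5] hold, for sufficiently large $N$, whenever $M_0>0$ on $|x|\ge2\Lambda$. The lowest vacuum changes exactly when a monopole condensate changes sign, and the difference of superpotentials is then given by (4). For the even quartic potential we determined the lowest vacuum for every $N\ge4$ and every $\Lambda$, including the odd $N$ that the symmetric solutions do not describe.

Our $N_0$ in (A) comes from a compactness argument and is not explicit. The result for transitions between broken phases is only local. We have not compared vacua with complex branch points, and we have not considered gravitational corrections. It would be interesting to extend the global statement (A) to transitions between broken phases, where different distributions of the rank among the cuts compete.
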